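\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true, linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CM}{\mathcal{M}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\eq}{\mathrm{eq}}
\DeclareMathOperator{\RM}{RM}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\stp}{stp}

\title[A short proof of strongly minimal Elekes--Szab\'o]{A short proof of Elekes--Szab\'o in the strongly minimal case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Elekes--Szab\'o theorem of Chernikov and Starchenko for strongly minimal sets interpretable in a distal structure. The cutting lemma and the Zarankiewicz-type theorems behind the earlier proofs are replaced by one induction, which uses only the strong Erd\H{o}s--Hajnal property.
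\end{abstract}

\maketitle

\section{Introduction and preliminaries}

The notation $A\subseteq_n X$ means that $A\subseteq X$ and $|A|\le n$. The fibers of a relation $E\subseteq U\times V$ are written $E_u\subseteq V$ and $E_v\subseteq U$. Constants in $O(\cdot)$ may depend on the relation being counted, but not on the finite sets. Algebraic closure, Morley rank and definable groups are taken in $\CM^{\eq}$, and $\RM(a)$ stands for $\RM(a/\emptyset)$. For basic stability theory see \cite{Pillay,TZ}.

Let $X,Y,Z$ be strongly minimal sets definable in a sufficiently saturated structure $\CM$, and let $F\subseteq X\times Y\times Z$ be definable of Morley rank $2$. As in \cite{CS}, the parameters defining these four sets are named by constants. The next two definitions are from the same paper.

\begin{defn}
A binary relation is \emph{cartesian} if it contains a product of two infinite sets. The relation $F$ is \emph{cylindrical} if it is cartesian when viewed as a binary relation between one of its coordinates and the other two.
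\end{defn}

\begin{defn}
The relation $F$ is \emph{group-like} if there are a small set $N$ of parameters from $X$, $Y$ and $Z$, an $N$-definable group $G$ of Morley rank $1$ and degree $1$, a triple $(\alpha_1,\alpha_2,\alpha_3)\in F$ of Morley rank $2$ over $N$, and $g_1,g_2,g_3\in G$ with $g_1g_2g_3=1$, such that each $g_i$ is interalgebraic with $\alpha_i$ over $N$.
\end{defn}

Our aim is a simpler proof of the main theorem of \cite{CS}.

\begin{thm}[Main Theorem]\label{thm:main}
Let $\CM,X,Y,Z,F$ be as above, and suppose that $\CM$ is interpretable in a distal structure. Then at least one of the following is true.
\begin{enumerate}[(a)]
\item For some $\varepsilon>0$, all $A\subseteq_n X$, $B\subseteq_n Y$, $C\subseteq_n Z$ satisfy
\[ |F\cap(A\times B\times C)|=O(n^{2-\varepsilon}). \]
\item $F$ is group-like.
\item $F$ is cylindrical.
\end{enumerate}
\end{thm}

\begin{rem}
For the complex field this is due to Elekes and Szab\'o \cite{ES}. Bays and Breuillard \cite[Section 3]{BB}, following Hrushovski \cite{Hr}, deduce that case quickly from an incidence theorem, using pseudofinite dimension. Chernikov, Peterzil and Starchenko \cite{CPS} extend Theorem~\ref{thm:main} to higher arity and dimension.

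Each of these proofs needs a Szemer\'edi--Trotter type bound. In the distal setting it is supplied by \cite[Theorem 5.7]{CGS} or its variant \cite[Theorem 2.8]{CPS}. These rest in turn on the distal cutting lemma \cite[Theorem 3.2]{CGS} and on the Zarankiewicz bound for bounded VC-density \cite[Theorem 2.1]{FPSSZ}.
\end{rem}

\begin{rem}
We use none of those results, nor the K\H{o}v\'ari--S\'os--Tur\'an theorem. The new step is Theorem~\ref{thm:edges}, which obtains the power saving from the strong Erd\H{o}s--Hajnal property alone, by a recursion with two terms. Thus Theorem~\ref{thm:main} holds whenever the definable binary relations of $\CM$ have that property. Our $\varepsilon$ is explicit, but it is smaller than the values obtainable from \cite{CS,CPS}, and than the value $1/6$ known over $\mathbb{C}$ \cite{RSZ,Wang}.
\end{rem}

Beyond basic stability theory we quote two results, both of which also underlie \cite{CS}: the description of distality by strong honest definitions (Fact~\ref{fact:distal}), and the group configuration theorem (Fact~\ref{fact:gc}). Everything else is proved here.

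Section~\ref{sec:bounds} contains the edge bound. Section~\ref{sec:reduction} reduces Theorem~\ref{thm:main} to a dichotomy for an auxiliary relation $Q$. This relation and the Cauchy--Schwarz step are those of \cite{RSZ,CS}. Section~\ref{sec:dichotomy} proves the dichotomy, using the same six-point configuration as \cite{CS}. We find its sixth point as a canonical base, a standard device (compare \cite[Section 3]{BB} and \cite[Theorem G]{CPS}). Together with one application of compactness, this replaces the local stability, popular types and graph coloring of \cite{CS}.

\section{Bounds for thin relations}\label{sec:bounds}

\subsection{Strong Erd\H{o}s--Hajnal for distal relations}

\begin{defn}
Let $0<\eta\le 1$. A relation $E\subseteq U\times V$ has the \emph{strong Erd\H{o}s--Hajnal property with constant $\eta$} if any finite $P\subseteq U$ and $L\subseteq V$ have subsets $P_0$ and $L_0$, with $|P_0|\ge\eta|P|$ and $|L_0|\ge\eta|L|$, such that $P_0\times L_0$ is contained in $E$ or disjoint from $E$.
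\end{defn}

Say that $v\in V$ \emph{crosses} $\Delta\subseteq U$ if $\Delta$ meets both $E_v$ and its complement. The following is all that we need to know about distality.

\begin{fact}[{\cite[Theorem 21]{ChSi}}]\label{fact:distal}
If $E\subseteq U\times V$ is definable in a distal structure, then there are $s\ge1$ and $D\subseteq U\times V^s$ with the following property. For each finite $S\subseteq V$ with $|S|\ge2$, the set $U$ is covered by those fibers $D_{\bar v}$, $\bar v\in S^s$, that no element of $S$ crosses.
\end{fact}

The next lemma is due to Chernikov and Starchenko \cite{CSreg}; see also \cite{Simon}. We include a proof to show that no cutting lemma is hidden in it. The proof is Clarkson's random sampling argument \cite{Clarkson} with a sample of constant size, finished as in \cite[Section 2]{CS26}.

\begin{lem}\label{lem:seh}
If $\CM$ is interpretable in a distal structure, then every relation $E\subseteq U\times V$ definable in $\CM$ has the strong Erd\H{o}s--Hajnal property.
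\end{lem}

\begin{proof}
By choosing representatives we may assume that $E$ is definable in the distal structure itself. Take $s$ and $D$ from Fact~\ref{fact:distal}, fix $r\ge4$ with $(r^s+1)2^{s-r}<1$, and put $\eta=r^{-s}$. Let $P$ and $L$ be finite. If $|L|\le1$, we can keep $L$ and at least half of $P$, so assume $|L|\ge2$.

Call a subset of $U$ \emph{heavy} if more than half of the elements of $L$ cross it. Draw $v_1,\dots,v_r$ from $L$ uniformly and independently. Fix indices $i_1,\dots,i_s$ and condition on the draws with these indices. At least $r-s$ draws remain, so the probability that $D_{(v_{i_1},\dots,v_{i_s})}$ is heavy and is crossed by no $v_j$ is at most $2^{s-r}$. The probability that all the draws coincide is also at most $2^{s-r}$.

By the choice of $r$, some outcome avoids all of these $r^s+1$ events. Fact~\ref{fact:distal}, applied to $S=\{v_1,\dots,v_r\}$, then covers $U$ by at most $r^s$ sets that are not heavy. One of them meets $P$ in a set $P_0$ with $|P_0|\ge\eta|P|$. For at least half of the $v\in L$, either $P_0\subseteq E_v$ or $P_0\cap E_v=\emptyset$. One of these two alternatives holds for at least $|L|/4\ge\eta|L|$ elements $v$.
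\end{proof}

\subsection{The number of edges in a thin relation}

\begin{defn}
Let $E\subseteq U\times V$ and $k\ge1$. Two elements $u,u'\in U$, possibly equal, are \emph{close} if $|E_u\cap E_{u'}|>k$. The relation $E$ is \emph{$k$-thin} if each $u\in U$ is close to at most $k$ elements of $U$.
\end{defn}

Write $e(P,L)=|E\cap(P\times L)|$. The idea of the next proof is that deleting a large empty rectangle reduces the total of $|P||L|^{1/2}$ by a fixed factor, at the cost of counting $L$ twice. Induction over partitions of bounded size is familiar in incidence geometry, from Solymosi and Tao \cite{ST} and from \cite{FPSSZ}. The closest result we know is that of Tong \cite{Tong}, who runs such an induction from the distal regularity lemma. Here one homogeneous rectangle at each step is enough.

\begin{thm}\label{thm:edges}
Suppose that $E\subseteq U\times V$ is $k$-thin and has the strong Erd\H{o}s--Hajnal property with constant $\eta$. Put $\theta=\eta^2/10$. Then for all $P\subseteq U$ and $L\subseteq V$, of finite sizes $m$ and $n$,
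\begin{equation}\label{eq:edges}
e(P,L)\le\frac{2k}{\theta}\bigl(m^{1-2\theta}n^{\frac12+\theta}+m\bigr)+2kn.
\end{equation}
In particular, $e(P,L)=O(n^{\frac32-\theta})$ for $P\subseteq_n U$ and $L\subseteq_n V$.
\end{thm}

\begin{proof}
First note the trivial bound
\begin{equation}\label{eq:trivial}
e(P,L)\le kn+km^2.
\end{equation}
Indeed, for each $v\in L$ that has a neighbor in $P$, choose one such neighbor $u_v$. At most $kn$ edges $(u,v)$ have $u$ close to $u_v$. For any other edge $(u,v)$, the pair $(u,u_v)\in P^2$ leaves at most $k$ possibilities for $v$.

We prove \eqref{eq:edges} by induction on $m+n$. It is clear if $n=0$, and it follows from \eqref{eq:trivial} if $m^2\le n$. So assume $1\le n<m^2$, and put
\[ w=m^{1-2\theta}n^{\frac12+\theta}=n\,(m^2/n)^{\frac12-\theta}\ge n. \]
Let $P_0\subseteq P$ and $L_0\subseteq L$ be given by the strong Erd\H{o}s--Hajnal property. Both are non-empty.

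Suppose that $P_0\times L_0\subseteq E$. Thinness forces $|P_0|\le k$ or $|L_0|\le k$, so $\min(m,n)\le k/\eta$. Hence $e(P,L)\le mn\le\frac{k}{\eta}(m+n)\le\frac{k}{\theta}(m+w)$, as required.

Otherwise $P_0\times L_0$ contains no edge, and
\[ e(P,L)=e(P_0,L\setminus L_0)+e(P\setminus P_0,L). \]
Put $x=|P_0|/m\ge\eta$. The induction hypothesis applies to both terms and gives
\[ e(P,L)\le\frac{2k}{\theta}(\lambda w+m)+4kn,
\qquad \lambda=x^{1-2\theta}(1-\eta)^{\frac12+\theta}+(1-x)^{1-2\theta}. \]
We have $(1-\eta)^{\frac12+\theta}\le1-\frac\eta2$. Also $y^{1-2\theta}\le y+2\theta$ for $y\ge0$, by the weighted inequality of the means. Therefore
\[ \lambda\le x\bigl(1-\tfrac\eta2\bigr)+(1-x)+4\theta\le1-\tfrac{\eta^2}{2}+4\theta=1-\theta. \]
So $e(P,L)\le\frac{2k}{\theta}(w+m)-2kw+4kn$, and \eqref{eq:edges} follows because $w\ge n$.
\end{proof}

\section{From the Main Theorem to a dichotomy}\label{sec:reduction}

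Strongly minimal sets are stably embedded. As in \cite{CS}, we may therefore replace $\CM$ by the structure induced on $X$, $Y$ and $Z$.

\begin{ass}
From now on $\CM$ has the three strongly minimal sorts $X,Y,Z$, and $F$ is $\emptyset$-definable.
\end{ass}

In particular $\CM$ is totally transcendental, and Morley rank is finite and additive in $\CM^{\eq}$. In a definable family of subsets of one sort, each member is finite or cofinite, and the finite members have bounded size.

\subsection{Reduction to the fiber-algebraic case}

Suppose that $F$ is not cylindrical. Then only finitely many pairs $(a,b)\in X\times Y$ have an infinite fiber $F_{(a,b)}\subseteq Z$. For such fibers are cofinite, so by saturation the fibers of countably many distinct such pairs would have infinite intersection, making $F$ cylindrical.

Remove these finitely many fibers from $F$, and do the same in the other two directions. The removed set is $\emptyset$-definable, has rank at most $1$, and has $O(n)$ points in $A\times B\times C$ whenever $|A|,|B|,|C|\le n$. So if the remaining relation satisfies (a) or (b) of Theorem~\ref{thm:main}, then so does $F$. It remains to prove that (a) or (b) holds under the following assumption.

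\begin{ass}\label{ass:fiber}
The relation $F$ is \emph{fiber-algebraic}: for some $d\in\NN$, any two coordinates of a triple in $F$ leave at most $d$ possibilities for the third.
\end{ass}

\subsection{The relation $Q$}

Define $Q\subseteq Y^2\times Z^2$ by
\[ \bigl((b_1,b_2),(c_1,c_2)\bigr)\in Q\iff\exists a\,\bigl(F(a,b_1,c_1)\wedge F(a,b_2,c_2)\bigr). \]
Any three of the four coordinates include a pair $(b_i,c_i)$. Using Assumption~\ref{ass:fiber} twice, we obtain:
\begin{equation}\label{eq:Q}
\text{three coordinates of a point of $Q$ leave at most $d^2$ choices for the fourth.}
\end{equation}
In particular, all fibers $Q_\beta\subseteq Z^2$ and $Q_\gamma\subseteq Y^2$ have rank at most $1$.

The following dichotomy is proved in Section~\ref{sec:dichotomy}.

\begin{thm}\label{thm:dichotomy}
Either $F$ is group-like, or there are $k\ge1$ and a definable $W\subseteq Y^2$ with $\RM(W)\le1$ such that the restriction of $Q$ to $(Y^2\setminus W)\times Z^2$ is $k$-thin.
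\end{thm}

\subsection{The power saving}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:dichotomy}]
Suppose that $F$ is not group-like, and take $k$ and $W$ from Theorem~\ref{thm:dichotomy}. By Lemma~\ref{lem:seh}, $Q$ has the strong Erd\H{o}s--Hajnal property with some constant $\eta$, and hence so do its restrictions. Put $\theta=\eta^2/10$, and let $A\subseteq_n X$, $B\subseteq_n Y$, $C\subseteq_n Z$.

Since $\RM(W)\le1$, all but finitely many of the fibers $W_b\subseteq Y$ are finite, of bounded size. Thus $|W\cap B^2|=O(n)$. By \eqref{eq:Q}, each element of $W\cap B^2$ has at most $d^2n$ neighbors in $C^2$. Applying Theorem~\ref{thm:edges} to $B^2\setminus W$ and $C^2$, we get
\[ |Q\cap(B^2\times C^2)|=O(n^2)+O\bigl((n^2)^{\frac32-\theta}\bigr)=O(n^{3-2\theta}). \]

Each point of $Q$ has at most $d$ witnesses $a$. So the Cauchy--Schwarz inequality gives
\begin{align*}
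|F\cap(A\times B\times C)|^2&\le n\sum_{a\in A}|F_a\cap(B\times C)|^2\\
&\le nd\,|Q\cap(B^2\times C^2)|=O(n^{4-2\theta}).
\end{align*}
This is (a), with $\varepsilon=\theta$.
\end{proof}

\section{Proof of the dichotomy}\label{sec:dichotomy}

Consider six points and four lines, arranged as follows.
\[
\begin{tikzpicture}[scale=0.85]
\draw (3,0)--(0,0)--(0,3);
\draw (1.5,0)--(0,3);
\draw (3,0)--(0,1.5);
\fill (0,0) circle (2pt) node[below left] {$a$};
\fill (1.5,0) circle (2pt) node[below] {$b_1$};
\fill (3,0) circle (2pt) node[below] {$c_1$};
\fill (0,1.5) circle (2pt) node[left] {$c_2$};
\fill (0,3) circle (2pt) node[left] {$b_2$};
\fill (1,1) circle (2pt) node[above right] {$t$};
\end{tikzpicture}
\]
The lines are $\{a,b_1,c_1\}$, $\{a,b_2,c_2\}$, $\{t,b_1,b_2\}$ and $\{t,c_1,c_2\}$. We need the rank one case of Hrushovski's group configuration theorem; see \cite[Theorem 5.4.5 and the remarks following it]{Pillay}. The group is definable, and not merely type-definable, because $\CM$ is totally transcendental.

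\begin{fact}\label{fact:gc}
Let $a,b_1,c_1,b_2,c_2,t\in\CM^{\eq}$ each have rank $1$. Suppose that
\begin{enumerate}[(i)]
\item on each line, every point is algebraic over the other two;
\item any three non-collinear points have rank $3$.
\end{enumerate}
Then there are a small model $N$ independent from the six points, a connected $N$-definable group $G$, and independent generics $g,h$ of $G$ over $N$, such that $g$, $h$, $gh$ are interalgebraic over $N$ with $a$, $b_1$, $c_1$ respectively.
\end{fact}

\begin{prop}\label{prop:group}
Let $\beta,\beta'\in Y^2$, with $\RM(\beta)=2$ and $\beta'\notin\acl(\beta)$. If $Q_\beta\cap Q_{\beta'}$ is infinite, then $F$ is group-like.
\end{prop}

\begin{proof}
Choose $\gamma\in Q_\beta\cap Q_{\beta'}$ outside $\acl(\beta\beta')$. The fibers of $Q$ have rank at most $1$, so
\[ \RM(\gamma/\beta\beta')=\RM(\gamma/\beta)=\RM(\gamma/\beta')=1. \]
Hence $\RM(\beta\gamma)=3$. Since $\RM(\beta/\gamma)\le1$, we also have $\RM(\gamma)=2$.

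Let $t\in\CM^{\eq}$ be a canonical base of $\stp(\gamma/\beta\beta')$, so that $\RM(\gamma/t)=1$. This type forks over neither $\beta$ nor $\beta'$, so $t\in\acl(\beta)\cap\acl(\beta')$. Therefore
\[ \RM(t)=\RM(\beta')-\RM(\beta'/t)\le2-\RM(\beta'/\beta)\le1. \]
Now $2=\RM(\gamma)\le\RM(\gamma t)=1+\RM(t)\le2$, and equality must hold throughout. We conclude that
\[ \RM(t)=1\qquad\text{and}\qquad t\in\acl(\beta)\cap\acl(\gamma). \]

Write $\beta=(b_1,b_2)$ and $\gamma=(c_1,c_2)$, and choose $a$ with $F(a,b_1,c_1)$ and $F(a,b_2,c_2)$. The six points together have rank $3$, and each has rank at most $1$. We check the hypotheses of Fact~\ref{fact:gc}.

(i) For the lines through $a$ this is Assumption~\ref{ass:fiber}. Consider $\{t,b_1,b_2\}$, where we already know that $t\in\acl(b_1b_2)$. If $t\in\acl(b_i)$, then $b_i\in\acl(t)\subseteq\acl(\gamma)$ by exchange. Then $\beta\in\acl(\gamma)$ by \eqref{eq:Q}, contradicting $\RM(\beta\gamma)=3$. So $\RM(b_it)=2=\RM(b_1b_2t)$ for $i=1,2$, which is what we need. The line $\{t,c_1,c_2\}$ is treated in the same way, with $\beta$ and $\gamma$ exchanged.

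(ii) Among any three points, two lie on a common line. So by (i), the algebraic closure of a non-collinear triple contains a line and a point off it. The two lines through that point both meet the first line, so they also lie in the closure. Three lines cover all six points, and hence the triple has rank $3$. In particular, every point has rank exactly $1$.

Take $N,G,g,h$ from Fact~\ref{fact:gc}. The group $G$ has rank $1$ because its generic $g$ is interalgebraic with $a$ over $N$, and it has degree $1$ because it is connected. The triple $(a,b_1,c_1)\in F$ has rank $2$ over $\emptyset$, hence over $N$. Thus $g$, $h$ and $(gh)^{-1}$ witness that $F$ is group-like.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Suppose that $F$ is not group-like, and fix $\beta\in Y^2$ of rank $2$. By Proposition~\ref{prop:group}, no $\beta'\in Y^2\setminus\acl(\beta)$ satisfies $|Q_\beta\cap Q_{\beta'}|>j$ for every $j\in\NN$. By compactness there is $k\ge1$ for which the set
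\[ \{\beta'\in Y^2:|Q_\beta\cap Q_{\beta'}|>k\} \]
is finite. Increasing $k$ only shrinks this set, so we may assume that it has at most $k$ elements.

This last condition is a first-order property of $\beta$. Let $W\subseteq Y^2$ be the $\emptyset$-definable set where it fails. There is a unique type of rank $2$ on $Y^2$, and it does not contain $W$, so $\RM(W)\le1$. By the definition of $W$, the restriction of $Q$ to $(Y^2\setminus W)\times Z^2$ is $k$-thin.
\end{proof}

\end{document}
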